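\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\lcs}{\operatorname{lcs}}

\title{Sorting Small Sets of Suffixes Finds All Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kosolobov proved that all runs in a string of length $n$ over an ordered alphabet can be found by a decision tree of height $O(n)$. We give a short proof that needs no Lyndon words, no periodicity lemma, and no bound on the number of runs. The tree just sorts the suffixes and the reversed prefixes at small sets of positions fixed in advance. Its correctness comes from division with remainder, and its height from one convergent series. We also shorten the proof that the Lempel-Ziv factorization requires $\Omega(n\log\sigma)$ comparisons on $\sigma$ letters.
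\end{abstract}

\section{Introduction}

Runs, or maximal repetitions, describe all periodic substrings of a string. The classical algorithm for runs~\cite{KK} starts from the Lempel-Ziv factorization. Kosolobov~\cite{Kos15} separated the two problems in the decision tree model over an ordered alphabet: the factorization of a string of length $n$ with $\sigma$ distinct letters needs $\Omega(n\log\sigma)$ comparisons,\footnote{Logarithms are binary unless a base is shown.} whereas $O(n)$ comparisons suffice for the runs. The latter is his main theorem and the subject of this paper. His proof is a five-step recursion that relies on the Fine--Wilf lemma and on estimates for runs, gapped repeats, and exponents of cubic runs.

The shortest earlier proof we know goes through Lyndon words. Bannai et al.~\cite{Runs} showed that, for the alphabet order or its reverse, some period of each run is the longest Lyndon word starting at its position. One computes these words for both orders and extends each of them in both directions. This takes $O(n)$ longest common extension queries, which can be answered with $O(n)$ comparisons in total~\cite{Kos16,GKRW}. Ellert and Fischer~\cite{EF} went further on this route and obtained a linear RAM algorithm.

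We show that the theorem does not depend on any such structure of runs. To test all squares with period about $m^2$ in a window of length about $m^2$, it is enough to sort the suffixes and reversed prefixes at $O(m)$ positions. The positions do not depend on the input, and sorting them meets $O(m\log m)$ mismatches. Over all windows and all $m=1,2,4,\ldots$ this gives $O(n\sum_m (\log m)/m)=O(n)$ mismatches. Thus the Lyndon root lemma, the computation of Lyndon words, and the two alphabet orders are all replaced by ordinary sorting.

The ingredients are known. Testing a square by extending a pair of positions both ways goes back to Main and Lorentz~\cite{ML}, and the cheap treatment of equalities (Lemma~\ref{LemEqual}) is from~\cite{Kos15}. Our sets of positions are a version of the simplest difference cover. Difference covers were applied to suffix sorting in~\cite{BK}, and in~\cite{Kos16,GKRW} they serve to answer the queries posed by the Lyndon word algorithm. Closest to us are Ellert, Gawrychowski, and Gourdel~\cite{EGG}, who find runs over \emph{unordered} alphabets with an optimal $O(n\log\sigma)$ comparisons. They build sparse suffix trees on difference covers, in phases for different lengths of squares, and derive an approximate Lempel-Ziv factorization from them. What appears to be new here is that, over an ordered alphabet, sorting local covers at every scale is by itself a complete algorithm of linear cost.

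Section~\ref{SectPrel} fixes the notation. Section~\ref{SectLZ} treats the lower bound and is not used afterwards. The main theorem is proved in Sections~\ref{SectRuns} and~\ref{SectLin}, with no appeal to outside results.

\section{Preliminaries}\label{SectPrel}

For a string $t$ of length $n$ we write $t[i]$ for its $i$th letter and $t[i..j]=t[i]\cdots t[j]$. We put $\overline{i,j}=\{i,i{+}1,\ldots,j\}$. A positive integer $p\le|w|$ is a \emph{period} of a string $w$ if any two letters of $w$ at distance $p$ are equal. A \emph{square} is a string $uu$ with $u$ nonempty. For positions $x,y$ of $t$, let $\lcp(x,y)$ be the length of the longest common prefix of $t[x..n]$ and $t[y..n]$, and let $\lcs(x,y)$ be the length of the longest common suffix of $t[1..x]$ and $t[1..y]$.

A \emph{decision tree} for strings of length $n$ is a rooted ternary tree. Each inner vertex names two positions, and the input $t$ proceeds along the edge ``$<$'', ``$=$'', or ``$>$'' according to how its letters at these positions compare. A deterministic algorithm that sees $t$ only through such comparisons is a decision tree, whose \emph{height} is the worst-case number of comparisons. The tree \emph{determines} a function of $t$ if this function has one value on all strings reaching the same leaf. We call a comparison a \emph{mismatch} if its outcome is ``$<$'' or ``$>$''.

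\section{A Lower Bound for the Lempel-Ziv Factorization}\label{SectLZ}

The \emph{Lempel-Ziv factorization} cuts $t$ from left to right. Each factor is the longest prefix of the remaining text that also occurs at an earlier starting position, or a single letter if no nonempty prefix does. In particular, the first occurrence of any letter is a factor by itself. A tree \emph{finds} the factorization if it determines the sequence of factor lengths.

The hard inputs below are essentially those of~\cite{Kos15}. We replace the case analysis given there by taking a letterwise minimum.

\begin{theorem}
Let $2\le\sigma\le n$. A decision tree that finds the Lempel-Ziv factorization of strings of length $n$ over $\overline{0,\sigma{-}1}$ has height $\Omega(n\log\sigma)$.
\end{theorem}
\begin{proof}
For $n\ge3$, changing any letter of $0^n$ but the first into $1$ changes the factor lengths. So the path of $0^n$ involves at least $n-1$ positions, and the height is $\Omega(n)$. This settles the case $\sigma<8$.

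Let $\sigma\ge8$, $m=\lfloor\sigma/4\rfloor$, and $k=\lfloor n/2\rfloor-m\ge\lfloor n/4\rfloor$. Consider the $m^k$ strings
$$
2\,0\,4\,0\cdots(2m)\,0\;\;b_1\,0\,b_2\,0\cdots b_k\,0,\qquad b_j\in\{2,4,\ldots,2m\},
$$
with one more $0$ appended if $n$ is odd. It suffices to show that they reach distinct leaves, since then the height is at least $k\log_3m=\Omega(n\log\sigma)$.

Suppose two of them, $r\ne r'$, reach the same leaf. Exchanging them if necessary, let $l$ be the first position with $r'[l]<r[l]$. Define $u[i]=\min\{r[i],\,r'[i]+1\}$ for all $i$; these letters lie in $\overline{0,2m}$. Any comparison with the same outcome on $r$ and $r'$ has this outcome on $u$, so $u$ reaches the same leaf too. All letters of $r$ and $r'$ are even, hence $u[l]$ is the first odd letter of $u$ and is a factor by itself. But $r[l]$ is not a factor by itself, because $r[l..l{+}1]=b_j0$ for some $j$, and this string occurs earlier in $r$. This is a contradiction.
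\end{proof}

\section{Runs and Squares}\label{SectRuns}

A substring $t[i..j]$ with minimal period $p$ is a \emph{run} if $2p\le j-i+1$ and neither $t[i{-}1..j]$ nor $t[i..j{+}1]$, when defined, has a period at most $p$. A decision tree \emph{finds all runs} if it determines the set of pairs $(i,j)$ such that $t[i..j]$ is a run.

\begin{lemma}\label{LemSquares}
A decision tree that determines which substrings $t[i..j]$ are squares finds all runs.
\end{lemma}
\begin{proof}
A string of length at least $2p$ has period $p$ iff all its substrings of length $2p$ are squares, because any two of its positions at distance $p$ lie in such a substring. So the tree determines, for each substring, all periods not exceeding half of its length. The definition of a run involves no other periods.
\end{proof}

For each $m=1,2,4,8,\ldots$ and each multiple $c$ of $m^2$ in $\overline{1,n}$, define the \emph{sample}
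$$
X_{m,c}=\bigl(\{c-r : 0\le r<m\}\cup\{c+qm : m\le q<4m\}\bigr)\cap\overline{1,n}.
$$
For a given $m$ there are at most $n/m^2$ samples, each with at most $4m$ elements.

\begin{lemma}\label{LemCover}
Let $a,p\ge1$ and $a+2p-1\le n$. Then for some $x\in\overline{a,a{+}p{-}1}$ the positions $x$ and $x+p$ lie in a common sample.
\end{lemma}
\begin{proof}
Take the power of two $m$ with $m^2\le p<4m^2$ and write $p=qm+r$, where $0\le r<m$ and $m\le q<4m$. The interval $\overline{a,a{+}p{-}1}$ has at least $m^2$ elements, so it contains an $x$ such that $c=x+r$ is a multiple of $m^2$. We have $1\le x\le c\le x+p\le n$, and both $x=c-r$ and $x+p=c+qm$ belong to $X_{m,c}$.
\end{proof}

\begin{example}
Let $n=27$, $a=6$, and $p=11=5\cdot2+1$. Then $m=2$, $x=7$, and $c=8$. The sample $X_{2,8}=\{7,8,12,14,16,18,20,22\}$ contains $7$ and $18$. The substring $t[6..27]$ is a square iff $\lcp(7,18)\ge10$ and $\lcs(7,18)\ge2$.
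\end{example}

\section{A Decision Tree of Linear Height for Runs}\label{SectLin}

We first recall from~\cite{Kos15} why it is enough to count mismatches.

\begin{lemma}\label{LemEqual}
If an algorithm meets at most $h$ mismatches on every string of length $n$, then whatever it determines is determined by a decision tree of height less than $h+n$.
\end{lemma}
\begin{proof}
Simulate the algorithm, keeping a partition of the positions that starts with singletons. Answer a comparison within one class by ``$=$'' without performing it. Perform any other comparison, and merge the two classes if the letters are equal. The algorithm receives correct answers, and there are at most $n-1$ merges.
\end{proof}

The next lemma is the usual computation of common prefixes from a sorted list. It is the only place where the order of the alphabet is used.

\begin{lemma}\label{LemSort}
For a set $X$ of $s\ge1$ positions, the values $\lcp(x,y)$ and $\lcs(x,y)$ for all $x,y\in X$ can be determined with at most $2s\lceil\log s\rceil$ mismatches.
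\end{lemma}
\begin{proof}
To compare two suffixes, scan them until the letters differ or one suffix ends. A scan meets at most one mismatch and reveals both the lexicographic order and the length of the longest common prefix. Sort the suffixes $t[x..n]$, $x\in X$, by binary insertion, using at most $s\lceil\log s\rceil$ scans. Any two neighbours in the final list were compared when the later of them was inserted. Since the strings with a given prefix are contiguous in the list, $\lcp(x,y)$ for $x\ne y$ is the minimum of $\lcp$ over the neighbouring pairs from $t[x..n]$ to $t[y..n]$. So it is determined. For $\lcs$, do the same with $t$ read backwards.
\end{proof}

\begin{theorem}
For every $n\ge1$, some decision tree of height less than $49n$ finds all runs in strings of length $n$.
\end{theorem}
\begin{proof}
The algorithm applies Lemma~\ref{LemSort} to every nonempty sample.

\textbf{Correctness.} Consider any substring $t[a..a{+}2p{-}1]$ and take $x$ from Lemma~\ref{LemCover}. The substring is a square iff its halves agree from $x$ and $x+p$ to the right and to the left, that is, iff
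$$
\lcp(x,x+p)\ge a+p-x\quad\text{and}\quad\lcs(x,x+p)\ge x-a+1 .
$$
Both values are determined, since $x$ and $x+p$ lie in a common sample. By Lemma~\ref{LemSquares}, the algorithm finds all runs.

\textbf{Cost.} For $m=2^k$ there are at most $n/4^k$ samples, and each costs at most $2\cdot4m\log(4m)=8\cdot2^k(k+2)$ mismatches. The total is at most
$$
8n\sum_{k\ge0}\frac{k+2}{2^k}=48n .
$$
Lemma~\ref{LemEqual} now gives a tree of height less than $49n$.
\end{proof}

\section{Conclusion}

The linear bound for runs holds because all distances up to $L$ can be realized among $O(\sqrt L)$ positions, and sorting so few suffixes costs far fewer than $L$ mismatches. Like the proof in~\cite{Kos15}, ours counts comparisons only, and we made no attempt to optimize the constant. It would be interesting to know whether the same samples yield a linear RAM algorithm simpler than that of~\cite{EF}.

\end{document}
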